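\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\op}{\operatorname}
\newcommand{\m}{\mathbb}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Chern Numbers of Torus Manifolds with Invariant Almost Complex Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study which complex cobordism classes contain a connected almost complex
manifold $M^{2n}$ with an effective $T^n$-action having fixed points. We prove
that a class does so if all coefficients of its genus $\chi_{-y}$ are positive
and at least $C(n)\,c_n^{(n-2)/(n-1)}$. New inequalities of Macaulay type show
that the exponent is best possible. For quasitoric manifolds there is an
additional linear obstruction. In dimension six it is the sharp inequality
$c_1c_2\leqslant 9c_3-12$, and every class with
$24\leqslant c_1c_2\leqslant 9c_3-54$ is realized.
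\end{abstract}

\section{Introduction}

An {\it almost complex torus manifold} is a closed connected almost complex
manifold $M^{2n}$ with an effective action of the torus $T^n$ that preserves the
structure and has a fixed point. If this action makes $M^{2n}$ quasitoric
(\cite{davis}, \cite{book}), we call it an {\it almost complex quasitoric
manifold}. Smooth projective toric varieties are the basic examples.

An omnioriented quasitoric manifold always has an invariant stably complex
structure, and for $n\geqslant 2$ such manifolds represent all of the complex
cobordism group $\Omega^U_{2n}$ (\cite{br}, \cite{bpr}). Kustarev
\cite{kustarev} found the criterion for an invariant {\it almost} complex
structure to exist. This leads to the torus version of Hirzebruch's problem:
which cobordism classes, or equivalently which Chern numbers, occur for almost
complex torus manifolds, and which occur for quasitoric ones? For $n=2$ the
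answer is due to Masuda \cite{masuda}. We treat all $n\geqslant2$.

For $x\in\Omega^U_{2n}$ write Hirzebruch's genus in the form
$$
t(x)=\chi_{-y}(x)=t_0+t_1y+\ldots+t_ny^n .
$$
The $t_i$ are integers, $t_i=t_{n-i}$, $t_0$ is the Todd genus, and
$\sum t_i=c_n$. For $0\leqslant a\leqslant n-k$ put
$$
W_{k,a}=\sum_{i=a}^{a+k}\binom{i}{a}\binom{n-i}{n-k-a}\,t_i .
$$
The first theorem says that a block of consecutive coefficients bounds the next
coefficient on either side.\\

{\bf Theorem 1} {\it For an almost complex torus manifold $M^{2n}$ all $t_i$ are
positive, and
$$
(W_{k+1,b})^{k}\leqslant (W_{k,a})^{k+1}
$$
whenever $k\geqslant1$, $0\leqslant b\leqslant n-k-1$ and $a\in\{b,b+1\}$. In
particular,}
\begin{equation}\label{main}
(3n^2-n)\,c_n-2c_1c_{n-1}\ \geqslant\
12\Bigl(\frac{n\,c_n}{2}\Bigr)^{\frac{n-2}{n-1}} .
\end{equation}

Our main result is a converse with the same exponent.\\

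{\bf Theorem 2} {\it For every $n\geqslant2$ there is a constant $C$ such that
any class $x\in\Omega^U_{2n}$ with $c_n(x)>0$ and
$$
t_i(x)\geqslant C\,c_n(x)^{\frac{n-2}{n-1}},\qquad i=0,\ldots,n,
$$
contains an almost complex torus manifold. For $n\geqslant3$ the statement is
false with any smaller exponent.}\\

No condition is imposed on the remaining Chern numbers. It follows that {\it some
positive multiple of $x$ contains an almost complex torus manifold if and only if
all $t_i(x)$ are positive}.

For quasitoric manifolds the answer is different.\\

{\bf Theorem 3} {\it {\rm(a)} An almost complex quasitoric manifold $M^{2n}$,
$n\geqslant2$, satisfies $4c_1c_{n-1}\leqslant n(3n+4)\,c_n$. Consequently, for
every $n\geqslant3$ there are almost complex torus manifolds no positive multiple
of which is cobordant to an almost complex quasitoric manifold.

{\rm(b)} If $t(x)$ is a combination with positive rational coefficients of
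polynomials $t(M)$ of almost complex quasitoric $2n$-manifolds, then $Nx$
contains such a manifold for all large $N$.}\\

In dimension six we obtain the sharp inequality. Recall that $\Omega^U_6$ is
identified with the group of triples $(c_1^3,c_1c_2,c_3)\in 2\m Z\times24\m
Z\times2\m Z$.\\

{\bf Theorem 4} {\it {\rm(a)} An almost complex quasitoric manifold $M^6$
satisfies
$$
24\leqslant c_1c_2\leqslant 9c_3-12 .
$$
Equality holds on the right if and only if all characteristic submanifolds have
positive definite intersection forms.

{\rm(b)} Every pair $(c_1c_2,c_3)\in24\m Z\times2\m Z$ satisfying these
inequalities occurs, with the possible exception of $(168,20)$.

{\rm(c)} Every class in $\Omega^U_6$ with $24\leqslant c_1c_2\leqslant9c_3-54$
contains an almost complex quasitoric manifold.}\\

These theorems do not give a complete list of classes. They leave open many
classes with a small coefficient $t_i$, the exact quasitoric inequalities for
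$n\geqslant4$, and the values of $c_1^3$ on the seven lines between the bounds in
Theorem 4(a) and (c).

\section{Remarks and examples}

The starting point is the following criterion. The terms in it are recalled in
subsection 3.1.\\

{\bf Theorem 2.1 (\cite{kustarev})} {\it A quasitoric manifold has an invariant
almost complex structure exactly when it has an omniorientation for which every
fixed point has sign $+1$.}\\

In real dimension four the possible Chern numbers are known.\\

{\bf Theorem 2.2 (\cite{masuda})} {\it A class in $\Omega^U_4$ contains an almost
complex torus manifold if and only if $t_0\geqslant1$ and $t_1\geqslant1$.}\\

The condition $t_1\geqslant1$ reads $c_1^2\leqslant5c_2-6$, which is the case
$n=2$ of (\ref{main}). In higher dimensions the positivity of $t_0$ is due to
Masuda \cite{masuda} and that of all $t_i$ to Jang \cite{jang}. So the new part
of Theorem 1 consists of the nonlinear inequalities. Six-dimensional manifolds
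with $c_3=6$ were studied in \cite{jangpark}. For a torus of rank two with
non-isolated fixed points allowed, Kustarev \cite{kustarev2} showed that there
are no restrictions on Chern numbers when $n\geqslant3$.

For a smooth projective toric variety, $(t_0,\ldots,t_n)$ is the $h$-vector of
its polytope. Hence $t_0=1$, and the sequence is unimodal by Stanley's theorem
(see \cite{book}). In this case $W_{k,0}$ is the number of $k$-dimensional cones
of the fan, and Theorem 1 with $a=b=0$ is a weak form of the Kruskal--Katona
inequality. Theorem 2 shows that unimodality disappears completely for almost
complex torus manifolds: any positive symmetric sequence of integers occurs up to
a factor. The cobordism classes of toric varieties were studied by Wilfong
\cite{wilfong2}, whose results cover the line $c_1c_2=24$ in Theorem 4. None of
our examples with $t_0>1$ is an integrable structure, since a complex torus
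manifold is a toric variety \cite{ik}.

For $n=3$ our results determine the answer for torus manifolds up to a constant
factor. By (\ref{main}) we must have $1\leqslant t_0\leqslant\frac{16}{3}t_1^2$.
By Theorems 2 and 4(c) there is $c>0$ such that every class with $t_1\geqslant5$
and $1\leqslant t_0\leqslant c\,t_1^2$ occurs. For quasitoric manifolds the
parabola is replaced by a line, since Theorem 4(a) says that
$t_0\leqslant3t_1-2$.

Equality holds for $\m CP^3$. Here is the next example. Let $u_0=(1,0)$,
$u_1=(0,1)$, $u_2=(-1,-1)$. Assign the vectors $(u_c,1)$ and $(u_c,-1)$ to the
$c$-th pair of opposite facets of a cube. For each sign, cut off the common
vertex of the three facets $(u_c,\pm1)$ and assign $(0,0,\mp1)$ to the new
triangle. The resulting manifold has $c_1c_2=96$ and $c_3=12$. Its characteristic
submanifolds are two copies of $\m CP^2$ and six copies of $\m CP^2\#\m CP^2\#\m
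CP^2$.

\section{Proofs of theorems 1 and 2}

Theorem 1 is proved by counting fixed points. For Theorem 2 we first represent
most of the given class by a stably complex manifold with few negative fixed
points. We then remove these points by attaching projective spaces.

\subsection{Notations}

We identify homomorphisms $S^1\to T^n$ with vectors of $\m Z^n$. The weights at a
fixed point $p$ of an almost complex torus manifold form a basis of the dual
lattice, because the action is effective. Denote by $\sigma_p\subset\m Z^n$ the
basis dual to the weights, and put $\op{sign}(p)=1$.

An omnioriented quasitoric manifold is given by a simple polytope, an
orientation, and a vector $\lambda_F\in\m Z^n$ for every facet $F$. The vectors
of the facets meeting at a vertex $p$ must form a basis, again denoted by
$\sigma_p$. In the smooth model of \cite{bpr} the fixed point $p$ has a {\it
standard chart} with values in $\m C^n$, in which the circles of $\sigma_p$
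rotate the coordinates. The sign of $p$ is $+1$ if this chart preserves the
orientation, and $-1$ otherwise. The orbit map has a continuous section whose
image in every standard chart is the set of points with nonnegative real
coordinates.

Call $\xi\in\m R^n$ {\it generic} if its coordinates in all the bases $\sigma_p$
are nonzero. The {\it index} of $p$ is the number of negative coordinates of
$\xi$ in the basis $\sigma_p$. For both kinds of manifolds we have the
localization formulas (\cite{ht}, \cite{panov}, \cite{book})
\begin{equation}\label{loc}
t_i(M)=\sum_{p\text{ of index }i}\op{sign}(p),\qquad
f[M]=\sum_p\op{sign}(p)\,\frac{f(w_1(p),\ldots,w_n(p))}{w_1(p)\cdots w_n(p)} .
\end{equation}
Here the $w_j(p)$ form the basis dual to $\sigma_p$, and $f[M]$ is the Chern
number given by a homogeneous symmetric polynomial $f$ of degree $n$. In
particular, the first sum does not depend on $\xi$.

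We also use the identity of Libgober and Wood \cite{lw}:
\begin{equation}\label{LW}
\sum_{i}i(n-i)\,t_i=\frac{(3n^2-n)\,c_n-2c_1c_{n-1}}{12}.
\end{equation}
All constants implied by $O(\cdot)$ depend only on $n$.

\subsection{Inequalities}

Let $M$ be an almost complex torus manifold. For a $k$-element set
$\tau\subset\m Z^n$ let $t_a(\tau)$ be the number of fixed points $p$ such that
$\tau\subset\sigma_p$ and exactly $a$ of the coordinates of $\xi$ along
$\sigma_p\setminus\tau$ are negative.\\

{\bf Lemma 3.1} {\it The number $t_a(\tau)$ does not depend on the generic vector
$\xi$. If $\rho=\tau\cup\{v\}$ with $v\notin\tau$, then $t_b(\rho)\leqslant
t_b(\tau)$ and $t_b(\rho)\leqslant t_{b+1}(\tau)$.}\\

$\Box$ Suppose $\tau\subset\sigma_p$, and let $T_\tau$ be the subtorus generated
by $\tau$. The component through $p$ of its fixed set is an almost complex torus
manifold for $T^n/T_\tau$. The representation of $T_\tau$ in the tangent space of
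$M$ is constant along this component. So at every fixed point $q$ of the
component, each vector of $\tau$ pairs to $1$ with one weight and to $0$ with the
others. This means that $\tau\subset\sigma_q$. By (\ref{loc}), $t_a(\tau)$ is the
sum of the numbers $t_a$ of all such components, which proves the first claim.

Now replace $\xi$ by a generic vector $\xi+Lv$. At a point $p$ with
$\rho\subset\sigma_p$ this changes only the coordinate along $v$. Hence every
point counted by $t_b(\rho)$ is counted by $t_b(\tau)$ for $L\gg0$, and by
$t_{b+1}(\tau)$ for $L\ll0$. $\Box$\\

We can now prove Theorem 1.\\

$\Box$ A given fixed point has index $i$ for a suitable $\xi$. So $t_i\geqslant1$
by (\ref{loc}).

A point of index $i$ is counted by $t_a(\tau)$ for exactly
$\binom ia\binom{n-i}{n-k-a}$ sets $\tau$ of size $k$. Therefore
$$
W_{k,a}=\sum_{|\tau|=k}t_a(\tau).
$$
For $j\geqslant1$ let $A_j$ be the family of $(k+1)$-element sets $\rho$ with
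$t_b(\rho)\geqslant j$, and let $B_j$ be the family of $k$-element sets $\tau$
with $t_a(\tau)\geqslant j$. By Lemma 3.1, all $k$-element subsets of a member of
$A_j$ belong to $B_j$.

Order $\m Z^n$ linearly and regard $A_j$ as a set of increasing $(k+1)$-tuples.
Each of the $k+1$ maps forgetting one entry takes $A_j$ into $B_j$. The
Loomis--Whitney inequality \cite{loomis} bounds $|A_j|^k$ by the product of the
sizes of these images, so $|A_j|^k\leqslant|B_j|^{k+1}$. Thus
$$
W_{k+1,b}=\sum_j|A_j|\leqslant\sum_j|B_j|^{\frac{k+1}k}\leqslant
\Bigl(\sum_j|B_j|\Bigr)^{\frac{k+1}k}=(W_{k,a})^{\frac{k+1}k}.
$$

For $n\geqslant3$ take $k=n-2$, $a=1$, $b=0$. Then $W_{n-2,1}=\sum i(n-i)t_i$ and
$W_{n-1,0}=\sum(n-i)t_i=nc_n/2$, so (\ref{main}) follows from (\ref{LW}). For
$n=2$ it is the inequality $t_1\geqslant1$. $\Box$

\subsection{Gluing at fixed points}

Call two fixed points $p,q$ {\it opposite} if $\sigma_p=\sigma_q$ and their signs
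differ. To {\it glue} them, remove both points and identify small punctured balls
in their standard charts by the inversion $z\mapsto\eps z/|z|^2$, discarding
smaller concentric balls. This map is equivariant and preserves the nonnegative
orthant. It reverses the orientation of $\m C^n$, so the result is oriented.

An {\it admissible manifold} is the result of finitely many gluings applied to a
finite disjoint union of omnioriented quasitoric manifolds. The two points of a
gluing may lie in the same component. We define the class $[Z]$ of an admissible
manifold to be the sum of the classes of its quasitoric pieces. Formulas
(\ref{loc}) remain valid for this class, because the terms of opposite points
cancel.

Fixed points of different signs in {\it different} components can always be made
opposite, by composing the action on one component with an automorphism of $T^n$.
This changes neither signs nor cobordism classes. If both components are
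quasitoric, the gluing gives a quasitoric manifold over the connected sum of the
polytopes (\cite{br}, \cite{bpr}).

The next statement extends Theorem 2.1 to admissible manifolds. The idea of
constructing the structure face by face over a section is from \cite{kustarev}.\\

{\bf Proposition 3.2} {\it Let $Z$ be a connected admissible manifold that has
fixed points, all of them positive. Then $Z$ has an invariant almost complex
structure with cobordism class $[Z]$.}\\

$\Box$ The orbit space $Q$ is a manifold with corners. It consists of polytopes
with some vertices cut off, glued along disjoint simplices. So it is homotopy
equivalent to a graph. The sections of the pieces combine to a section
$\iota:Q\to Z$. Choose an invariant metric. The oriented bundle $E=\iota^*TZ$ is
trivial, so it has an orthogonal complex structure $J$ inducing its orientation.

Over a $d$-dimensional face $G$ of $Q$ there is an orthogonal splitting
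$$
E|_G=E_G\oplus\nu_1\oplus\ldots\oplus\nu_{n-d}.
$$
Here $E_G$ is tangent to the preimage of $G$, and the plane bundles $\nu_j$
correspond to the facets containing $G$. The circle of the $j$-th facet rotates
$\nu_j$ and fixes the other summands. These rotations orient the $\nu_j$, and
hence orient $E_G$ if $d>0$. Say that $J$ is {\it adapted} over $G$ if it is the
positive quarter turn on every $\nu_j$. A structure adapted over the proper faces
of $G$ satisfies this condition along $\partial G$.

We deform $J$ until it is adapted over all faces, by induction on $d$. At a
vertex the adapted structure induces the given orientation, since the sign is
positive. As $SO(2n)/U(n)$ is connected, we can make $J$ adapted at the vertices.

For $d\geqslant1$ the adapted structures form a subbundle with fiber
$SO(2d)/U(d)$ in the bundle with fiber $SO(2n)/U(n)$. The fibrations
$$
SO(2r)/U(r)\to SO(2r+2)/U(r+1)\to S^{2r}
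$$
show that this pair of fibers is $(2d-1)$-connected. Since
$\dim G=d\leqslant2d-1$, the section $J|_G$ is homotopic relative to $\partial G$
to an adapted one. Do this for all $d$-dimensional faces and extend the homotopy
to $Q$. This completes the induction.

Now $J$ commutes at each point $\iota(z)$ with the stabilizer of that point. So
the action spreads it to a well-defined invariant structure on $TZ$, which is
continuous because $T^n\times Q\to Z$ is a quotient map. Approximate it by a
smooth invariant skew-symmetric operator $A$. Then $A(-A^2)^{-1/2}$ is a smooth
invariant almost complex structure. Its weights at a fixed point $p$ are still
dual to $\sigma_p$. By (\ref{loc}) it has the Chern numbers of $[Z]$. $\Box$\\

Our basic pieces are manifolds over a simplex.\\

{\bf Lemma 3.3} {\it Suppose that $\lambda_0,\ldots,\lambda_n$ generate $\m Z^n$
and $\sum\eta_j\lambda_j=0$ with $\eta_j=\pm1$. Then the quasitoric manifold over
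the simplex with these vectors can be oriented so that, for every $j$, the fixed
point omitting $\lambda_j$ has sign $\eta_j$.}\\

$\Box$ The vectors $\eta_j\lambda_j$ define $\m CP^n$, with all signs positive.
Passing to the vectors $\lambda_j$ multiplies the sign of the point omitting
$\lambda_j$ by $\prod_{k\ne j}\eta_k=\eta_j\prod_k\eta_k$. Reverse the
orientation if $\prod_k\eta_k=-1$. $\Box$\\

The following lemma removes negative fixed points. As in \cite{bpr}, null-cobordant
manifolds serve as connecting pieces.\\

{\bf Lemma 3.4} {\it Let $n\geqslant2$, and let $Z$ be an admissible manifold
with $q$ negative fixed points and $c$ components, each having a fixed point. Let
$M_1,\ldots,M_R$ be almost complex quasitoric manifolds, where $R\geqslant
q+2n^2(c+1)$. Then $[Z]+[M_1]+\ldots+[M_R]$ contains an almost complex torus
manifold. If the components of $Z$ are quasitoric, it can be chosen
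quasitoric.}\\

$\Box$ Let $S$ be the two-sphere omnioriented with one positive and one negative
fixed point, so that $[S]=0$. The manifolds
$$
B_1=S\times\m CP^{n-1},\qquad B_2=S\times\m CP^1\times\m CP^{n-2}
$$
have class zero. They have $n$ and $2n-2$ fixed points of each sign,
respectively.

Glue a copy of $B_1$ to each component of $Z$, so that every component has fixed
points of both signs. Starting from one more copy of $B_1$, attach these
components one at a time. Each time use a negative point of the new component and
a positive point of the manifold built so far. We obtain a connected manifold of
class $[Z]$ with a positive fixed point and at most $q+n(c+1)$ negative ones.

Attaching $B_1$ or $B_2$ at a positive point increases the number of negative
points by $n-1$ or $2n-3$, and positive points remain. These two numbers are
coprime, so every integer that is at least $(n-1)(2n-3)$ is a nonnegative
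combination of them. Since $n(c+1)+(n-1)(2n-3)\leqslant2n^2(c+1)$, we can make
the number of negative points exactly $R$. Glue $M_1,\ldots,M_R$ at these points
and apply Proposition 3.2. $\Box$

\subsection{The kernel of the $\chi_y$-genus}

Let $\|x\|$ be the least total number of fixed points in a disjoint union of
omnioriented quasitoric manifolds representing $x$. It is finite by \cite{br}. We
have $\|-x\|=\|x\|$, $\|x+x'\|\leqslant\|x\|+\|x'\|$ and
$\|xx'\|\leqslant\|x\|\,\|x'\|$. Put $|t(x)|=\sum|t_i(x)|$. By (\ref{loc}) we have
$|t(x)|\leqslant\|x\|$. The reverse bound holds up to constants.\\

{\bf Lemma 3.5} {\it $\|x\|=O(1+|t(x)|)$ for all $x\in\Omega^U_{2n}$.}\\

$\Box$ Let $I$ be the graded ideal of $\Omega^U_*$ whose homogeneous elements are
the classes $x$ with $\sup_{N\in\m Z}\|Nx\|<\infty$. The genus $t$ vanishes on
$I$. If $mx\in I$ with $m\geqslant1$, then $x\in I$, as one sees by dividing $N$
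by $m$ with remainder. We claim that every homogeneous class with $t(x)=0$ lies
in $I$.

We use a family of toric varieties considered in \cite{wilfong1}. For $b\in\m Z$
let $F_b$ be the Hirzebruch surface with
$$
H^*(F_b)=\m Z[v,w]/(w^2,\ v^2-bvw),\qquad c(F_b)=(1+w)^2(1+v)(1+v-bw).
$$
For $d\geqslant3$ let $Y^d_b\to F_b$ be the projectivization of a sum of $d-1$
line bundles with vertical Chern roots $u,\ldots,u,u-v$. It is a smooth
projective toric variety of complex dimension $d$ with $4(d-1)$ fixed points. The
relation $u^{d-2}(u-v)=0$ gives $u^d=u^{d-1}v=u^{d-2}v^2=b$. So its Milnor number
is
\begin{equation}\label{milnor}
s_d(Y^d_b)=(d-2)u^d+(u-v)^d=b\Bigl(d-2+\binom{d-1}2\Bigr).
\end{equation}
Every Chern number of $Y^d_b$ is a universal linear combination of
$$
c_1^2(F_b)=8,\qquad c_2(F_b)=4,\qquad c_1(F_b)v=b+2,\qquad v^2=b,
$$
and hence is an affine function of $b$. Thus $x_d=[Y^d_1]-[Y^d_0]$ satisfies
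$Nx_d=[Y^d_N]-[Y^d_0]$, and $x_d\in I$.

By (\ref{milnor}) and Milnor's criterion for generators (see \cite{book}),
$$
\Omega^U_*\otimes\m Q=\m Q\bigl[[\m CP^1],[\m CP^2],x_3,x_4,\ldots\bigr].
$$
So a positive multiple of any $x\in\Omega^U_{2n}$ is congruent modulo $I$ to a
combination of the classes $[\m CP^1]^{n-2j}[\m CP^2]^j$. Their genera
$(1+y)^{n-2j}(1+y+y^2)^j$ vanish to different orders at $y=-1$, so they are
linearly independent. This proves the claim.

The kernel of $t$ on $\Omega^U_{2n}$ is finitely generated, so $\|\cdot\|$ is
bounded on it. The kernel is a direct summand. On a complement $t$ is injective,
so the coordinates of an element in a fixed basis of the complement are
$O(|t(x)|)$. $\Box$

\subsection{A lattice of simplices}

Put $\alpha=\frac{n-2}{n-1}$. We now construct manifolds in which nearly all
fixed points are positive and have index $i$ or $n-i$. The exponent $\alpha$
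appears because the negative points lie on the boundary of an $(n-1)$-dimensional
box.\\

{\bf Lemma 3.6} {\it For $0\leqslant i\leqslant n$ and $K\geqslant1$ there is an
admissible manifold $Z$ with $t(Z)=K(y^i+y^{n-i})$ that has $O(K^\alpha)$
negative fixed points and $O(K^\alpha)$ components, each having a fixed point.}\\

$\Box$ Put $\eps_c=-1$ for $1\leqslant c\leqslant i$ and $\eps_c=1$ for
$i<c\leqslant n$. Let $u_1,\ldots,u_{n-1}$ be a basis of $\m Z^{n-1}$, and define
$u_n$ by $\sum\eps_cu_c=0$. Let $e=(0,1)\in\m Z^{n-1}\oplus\m Z$. For
$z\in\m Z^n$ put
$$
\lambda_c(z)=(u_c,z_c),\qquad S(z)=\sum_c\eps_cz_c .
$$
Then $\sum\eps_c\lambda_c(z)=S(z)e$. We use two kinds of pieces.
\begin{enumerate}
\item If $S(z)=\pm1$, let $\Delta(z)$ be the manifold of Lemma 3.3 with vectors
$\lambda_1(z),\ldots,\lambda_n(z)$ and $-S(z)e$. The fixed point omitting the
last vector is positive, and we call it the {\it main} point. The point omitting
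$\lambda_c(z)$ has sign $\eps_c$.
\item If $S(z)=0$, the vectors $\lambda_c(z)$ generate a complement to $\m Ze$.
Let $\Pi(z)$ be the product of the corresponding manifold over the
$(n-1)$-simplex and $\m CP^1$ with vectors $\pm e$. Orient it so that both points
omitting $\lambda_c(z)$ have sign $-\eps_c$, for every $c$.
\end{enumerate}

Let $S(z)=0$, $1\leqslant c\leqslant n$ and $\eta=\pm1$. Let $z'$ be obtained
from $z$ by adding $\eta\eps_c$ to the $c$-th entry. Then $S(z')=\eta$, and both
$\Pi(z)$ and $\Delta(z')$ have a fixed point with basis
$$
\{\lambda_k(z):k\ne c\}\cup\{-\eta e\}.
$$
The signs of these points are $-\eps_c$ and $\eps_c$, so they are opposite. In
this way all fixed points of all pieces, except the main ones, are divided into
opposite pairs.

For given $(z_1,\ldots,z_{n-1})$ there are three pieces, with $S=-1,0,1$. Call
their union a {\it cell}. The pairs with $c=n$ connect the three pieces of a
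cell. The pairs with $c<n$ connect cells that are adjacent in the $c$-th
direction. Take the $R^{n-1}$ cells with $1\leqslant z_1,\ldots,z_{n-1}\leqslant
R$, and glue all pairs contained in their union. The result $Z_R$ is connected.
Apart from the $2R^{n-1}$ main points, it has $O(R^{n-2})$ fixed points.

Take a generic $\xi$ close to $e$. Since $e=S(z)\sum\eps_c\lambda_c(z)$ when
$S(z)=\pm1$, the main point of $\Delta(z)$ has index $i$ if $S(z)=1$, and index
$n-i$ if $S(z)=-1$. Hence
$$
t(Z_R)=R^{n-1}(y^i+y^{n-i})+O(R^{n-2}).
$$
If $S(z)=S(z')$, there is an integral linear function $\ell$ with
$\ell(u_c)=z'_c-z_c$ for all $c$. The automorphism
$(u,s)\mapsto(u,s+\ell(u))$ identifies the corresponding pieces. So all cells
have the same class. Letting $R\to\infty$, we find that the genus of a cell is
exactly $y^i+y^{n-i}$.

Finally, choose $R$ with $R^{n-1}\leqslant K<(R+1)^{n-1}$. Let $Z$ be the
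disjoint union of $Z_R$ and $K-R^{n-1}=O(K^\alpha)$ unglued cells. $\Box$

\subsection{Proof of the main theorem}

$\Box$ Let all $t_i(x)$ be positive and put $r=\min t_i(x)$. There are integers
$0\leqslant K_i\leqslant c_n(x)$ such that
$$
t(x)-r(1+y+\ldots+y^n)-\sum_{i\leqslant n/2}K_i(y^i+y^{n-i})
$$
is either $0$ or $y^{n/2}$. Let $Z_i$ be the manifold of Lemma 3.6 for $i$ and
$K_i$, taken to be empty if $K_i=0$. The class
$$
x'=x-r[\m CP^n]-\sum[Z_i]
$$
has $|t(x')|\leqslant1$. By Lemma 3.5 it is represented by a disjoint union $Z'$
of quasitoric manifolds with $O(1)$ fixed points in total.

The disjoint union $Z$ of $Z'$ and all the $Z_i$ has $O(c_n(x)^\alpha)$
components and negative fixed points, and $x=[Z]+r[\m CP^n]$. If $r\geqslant
Cc_n(x)^\alpha$ with $C=C(n)$ large enough, Lemma 3.4 applies to $Z$ and $r$
copies of $\m CP^n$. This proves the first statement of Theorem 2.

Let $n\geqslant3$ and $\beta<\alpha$. Choose $\gamma>0$ with
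$\beta<\gamma<\alpha$. Lemma 3.6 provides classes with $t_0=t_n=K$ and
$t_i=2\lceil K^\gamma\rceil$ for $0<i<n$. For any $C$ and large $K$ they satisfy
$t_i\geqslant Cc_n^\beta$ for all $i$. By (\ref{LW}) they violate (\ref{main}).
So the exponent cannot be lowered to $\beta$. $\Box$

\section{Proofs of theorems 3 and 4}

\subsection{Two-dimensional faces}

Let $M^{2n}$ be an almost complex quasitoric manifold over a polytope $P$. The
preimage $M_G$ of a two-dimensional face $G$ is an almost complex quasitoric
four-manifold. Denote by $f_2$ the number of these faces.\\

{\bf Lemma 4.1} {\it We have
$$
\sum_i i(n-i)\,t_i(M)=f_2+\sum_{\dim G=2}b_2^-(M_G).
$$}

$\Box$ A vertex of index $i$ has index $1$ in exactly $i(n-i)$ of the
two-dimensional faces containing it. So the left side equals $\sum t_1(M_G)$. The
manifold $M_G$ has $b_2=2t_0+t_1-2$ and signature $2t_0-t_1$. Hence
$t_1(M_G)=1+b_2^-(M_G)$. $\Box$\\

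We deduce Theorem 3. The count of faces is the one underlying Nikulin's
inequality \cite{nikulin}.\\

$\Box$ (a) Take a generic linear function on $P$, and let $j_p$ be the number of
edges going down from the vertex $p$. Every face has a unique highest vertex, so
$f_2=\sum_p\binom{j_p}2$. There are $c_n$ vertices, and the mean value of $j_p$
is $n/2$. By convexity $f_2\geqslant n(n-2)c_n/8$. Lemma 4.1 gives
\begin{equation}\label{linear}
\sum_i i(n-i)\,t_i\geqslant\frac{n(n-2)}8\,c_n ,
\end{equation}
which by (\ref{LW}) is the stated inequality.

Let $n\geqslant3$ and fix a small $\eps>0$. For large $K$, a class with
$t_0=t_n=K$ and all other $t_i$ equal to $2\lceil\eps K\rceil$ contains an almost
complex torus manifold by Theorem 2. All its positive multiples violate
(\ref{linear}).

(b) Let $t(x)=\sum r_jt(M_j)$. The classes $x_N=Nx-\sum\lfloor
Nr_j\rfloor[M_j]$ have bounded $|t(x_N)|$. So $\|x_N\|$ is bounded by Lemma 3.5.
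The number $\sum\lfloor Nr_j\rfloor$ tends to infinity, and Lemma 3.4 applies for
large $N$. $\Box$\\

From now on $n=3$. We call $(t_0,t_1)$ the {\it type} of a manifold. We have
$$
c_1c_2=24t_0,\qquad c_3=2(t_0+t_1),\qquad 9c_3-c_1c_2=6(3t_1-t_0).
$$
Euler's formula gives $f_2=c_3/2+2=t_0+t_1+2$, and the left side in Lemma 4.1 is
$4t_1$. Therefore
$$
9c_3-c_1c_2-12=6\sum_{\dim G=2}b_2^-(M_G).
$$
Together with $t_0\geqslant1$, this proves Theorem 4(a).

\subsection{Extremal manifolds}

By Steinitz's theorem, every simplicial two-sphere is dual to a simple polytope.
So, by Theorem 2.1 or Proposition 3.2, an almost complex quasitoric six-manifold
is obtained from any oriented simplicial two-sphere with vectors of $\m Z^3$ at
its vertices such that every oriented triangle has determinant $1$.

Let $u_0=(1,0)$, $u_1=(0,1)$, $u_2=(-1,-1)$ and $e=(0,0,1)$. Consider an oriented
simplicial two-sphere whose vertices have colours $0,1,2$, with adjacent vertices
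coloured differently. Give each vertex an integer {\it height}, and assign the
vector $(u_c,z)$ to a vertex of colour $c$ and height $z$. Call a triangle {\it
black} if the order $0,1,2$ agrees with the orientation, and {\it white}
otherwise. The determinant of a black triangle is the sum of its heights. The
determinant of a white triangle is minus this sum.

A {\it frame of size $s$} is such a sphere with $s$ marked triangles, such that
\begin{enumerate}
\item every vertex lies in exactly one marked triangle;
\item every unmarked triangle has determinant $1$.
\end{enumerate}

{\bf Lemma 4.2} {\it A frame of size $s$ gives an almost complex quasitoric
manifold of type $(3s-2,s)$.}\\

$\Box$ Subdivide each marked triangle into three by a new vertex. Give it the
vector $e$ if the triangle is black and $-e$ if it is white. Since
$\det(u_c,u_{c+1})=1$ for $c\in\m Z/3$, all determinants are now equal to $1$.

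Take a generic $\xi$ close to $e$ and count the triangles of index $0$. The
vectors of an unmarked black triangle sum to $e$, so it has index $0$. Those of
an unmarked white triangle sum to $-e$, so it has index $3$. A marked black
triangle contains exactly one new triangle of index $0$, because the cones
spanned by $u_c,u_{c+1}$ tile the plane. A marked white triangle contains none,
because the coordinate of $\xi$ along $-e$ is negative.

So $t_0$ is the number of black triangles of the frame. The frame has $3s$
vertices and $6s-4$ triangles, half of which are black. Thus $t_0=3s-2$. After
the subdivision there are $c_3=8s-4$ triangles, which gives $t_1=s$. $\Box$\\

{\bf Lemma 4.3} {\it There are frames of size $2$ and of every size
$s\geqslant4$.}\\

$\Box$ Let $a_0a_1a_2$ be a triangle of determinant $D$, where $a_c$ has colour
$c$, and let $d_0,d_1,d_2$ be integers. To {\it insert} $(d_0,d_1,d_2)$ means to
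replace the triangle by the other seven faces of an octahedron with pairs of
opposite vertices $a_c,b_c$. The new vertex $b_c$ has colour $c$. Its height is
that of $a_c$ plus $d_c$ if the triangle is black, and minus $d_c$ if it is
white.

The new triangles correspond to the nonempty sets $J\subset\{0,1,2\}$ of colours
in which $b_c$ is used. Their determinants are
$$
(-1)^{|J|+1}\Bigl(D+\sum_{c\in J}d_c\Bigr).
$$
If $D=3$, inserting $(-2,-2,-2)$ gives six triangles of determinant $1$ and the
triangle $b_0b_1b_2$ of determinant $-3$, which we mark. Call this operation {\it
capping}.

Start with two triangles glued along their boundaries, with determinants $D$ and
$-D$, and mark the second. The sphere becomes simplicial after the first
insertion. If $D=3$, capping the first triangle gives a frame of size $2$. If
$D=7$, insert $(-4,-4,-4)$ into the first triangle. The determinants are $3$, $1$
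and $-5$ for $|J|=1,2,3$, respectively. Mark $b_0b_1b_2$ and cap the three
triangles of determinant $3$. This gives a frame of size $5$.

Both frames have a marked triangle of determinant $-3$. Given any such frame,
unmark this triangle and insert $(-2,4,4)$. The two triangles with $J=\{0\}$ and
$J=\{1,2\}$ are disjoint and cover all six vertices $a_c,b_c$, and we mark them.
The triangle $b_0b_1b_2$ has determinant $3$, and we cap it. The remaining four
have determinant $1$. The result is a frame whose size is larger by $2$, and it
again has a marked triangle of determinant $-3$. $\Box$\\

Together with $\m CP^3$, these lemmas realize the type $(3s-2,s)$ for every
$s\geqslant1$ except $s=3$.

\subsection{Proof of theorem 4}

$\Box$ It remains to prove (b) and (c). Let $u$ be the standard generator of
$H^2(\m CP^3)$. Negating one characteristic vector of $\m CP^3$ gives a manifold
with three negative fixed points and total Chern class
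$(1+u)^3(1-u)=1+2u-2u^3$. Its type is $(0,-1)$. With the opposite orientation it
has one negative point and type $(0,1)$. Negating two vectors gives two negative
points and total Chern class $(1-u^2)^2$, so the cobordism class is zero.

Glue almost complex quasitoric manifolds at all the negative points of these
three manifolds. We see that if types $A$, $A'$, $A''$ occur, then so do
\begin{equation}\label{ops}
A+(0,1),\qquad A+A',\qquad A+A'+A''-(0,1).
\end{equation}
Taking $A'=A''=(1,1)$, we may add $(0,1)$, $(1,1)$ or $(2,1)$ to any type that
occurs.

(b) We must realize all types $(t,s)\ne(7,3)$ with $1\leqslant t\leqslant3s-2$.
The case $t=3s-2$ was settled above, and it includes $s=1$. Proceed by induction
on $s$. For $s\ne4$, the three additions applied to the types $(t,s-1)$ give all
$t\leqslant3s-3$. For $s=4$ they give all $t\leqslant8$, and
$$
(9,4)=(4,2)+(4,2)+(1,1)-(0,1).
$$

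(c) The toric threefolds $Y^3_b$ have type $A=(1,3)$. By (\ref{milnor}) and the
identity $s_3=c_1^3-3c_1c_2+3c_3$, they have $c_1^3=48+2b$, which takes every
even value. Since gluing adds cobordism classes, it suffices to obtain each type
$(t,s)$ with $1\leqslant t\leqslant3s-9$ by the operations (\ref{ops}) with
$Y^3_b$ as one of the pieces. Note that $s\geqslant4$.

For $t=1$ add $(0,1)$ to $A$ repeatedly. For $t=2$ take $A+(1,s-3)$. For
$t\geqslant3$ write $s-2=s'+s''$ with $s',s''\geqslant1$, both different from
$3$. This is possible: take $(2,2)$ if $s=6$ and $(1,s-3)$ otherwise. Since
$$
2\leqslant t-1\leqslant(3s'-2)+(3s''-2),
$$
part (b) provides types $A'=(t',s')$ and $A''=(t'',s'')$ with $t'+t''=t-1$. Then
$A+A'+A''-(0,1)=(t,s)$. $\Box$

\end{document}
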